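\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\hd}{\widehat{\rm d}}
\newcommand{\dl}{\widehat{\rm d}_{\lambda}}
\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\QZas}{QZ^1_{as}}

\begin{document}

\title{A short proof of the extension theorem for quasi-cocycles on hyperbolically embedded subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group and $V$ a normed $G$-module. Hull and Osin proved that anti-symmetric $V$-valued $1$-quasi-cocycles on a hyperbolically embedded collection of subgroups extend to $G$, linearly and with controlled defect. We prove this theorem, with smaller constants, directly from the definition of a hyperbolically embedded collection. The main point is that each corner of a triangle accounts for at most one coset whose contribution to the defect fails to cancel. The same observation gives the extension theorem of Frigerio, Pozzetti, and Sisto in higher degrees.
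\end{abstract}

\section{Introduction}

We work over a fixed subfield $\mathbb F$ of $\mathbb C$. A \emph{normed $G$-module} is a normed space $V$ on which the group $G$ acts from the left by linear isometries. For $H\le G$, an \emph{$H$-submodule} of $V$ is an $H$-invariant subspace. A map $q\colon G\to V$ is a \emph{quasi-cocycle} if its \emph{defect}
$$
D(q)=\sup_{f,g\in G}\|q(fg)-q(f)-fq(g)\|
$$
is finite. It is \emph{anti-symmetric} if $q(g^{-1})=-g^{-1}q(g)$ for all $g\in G$. We write $\QZas(G,V)$ for the space of anti-symmetric quasi-cocycles.

Coboundaries of quasi-cocycles represent the kernel of the comparison map $H^2_b(G,V)\to H^2(G,V)$. Extending them from subgroups is therefore a way of producing bounded cohomology classes. The model case is the following.

\begin{ex}[Free products; see \cite{Thom,Rol}]\label{free}
Let $G=H_1\ast H_2$, and let $q\colon H_1\cup H_2\to V$ be an anti-symmetric quasi-cocycle on each factor. For $g\in G$ with normal form $s_1\cdots s_n$, put
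$$
q(g)=q(s_1)+s_1q(s_2)+\cdots+s_1\cdots s_{n-1}q(s_n).
$$
In $q(fg)-q(f)-fq(g)$ all terms cancel in pairs, except for at most three that come from a single coset of a factor. Hence $q\in\QZas(G,V)$.
\end{ex}

Hull and Osin generalized this example to the hyperbolically embedded subgroups of Dahmani, Guirardel, and Osin \cite{DGO}. For one subgroup their result reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{HO}}]\label{intro}
Suppose that $H$ is hyperbolically embedded in $G$ and that $U$ is an $H$-submodule of a normed $G$-module $V$. Then there is a linear map $\iota\colon\QZas(H,U)\to\QZas(G,V)$ with $\iota(q)|_H=q$ for all $q$.
\end{thm}

The full statement \cite[Theorem 4.2]{HO} treats collections of subgroups and bounds the defect of $\iota(q)$. The purpose of this note is to give a short proof of the full statement; see Theorem \ref{main} and Remark \ref{const}.

We know of three earlier arguments. The one in \cite{HO} starts from the bound on isolated components of geodesic polygons proved in \cite{DGO}. It orders the separating cosets along each side of a triangle, matches all but two of them with cosets on the other sides, and estimates the unmatched ones in six cases. The closest to ours is that of Frigerio, Pozzetti, and Sisto \cite{FPS}, which works in all degrees. They pass to an auxiliary coned-off graph, whose geodesics give quasi-geodesics in the Cayley graph, and average over nearest point projections to those cosets on which the projections are far apart. Their analysis of cancellations is modelled on \cite{HO} and also leaves up to six cosets for a triangle. Finally, Tao \cite{Tao} found a simpler proof for real-valued quasimorphisms. It takes an infimum over paths, so it does not cover general coefficients or the linearity of $\iota$.

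Our extension is given by one formula. Let $P_B(g)$ be the set of points of a coset $B$ nearest to $g$ in the relative Cayley graph. Write $q=\sigma+\tau$, where $\sigma$ agrees with $q$ on a certain finite subset of $H$ and vanishes on the rest of $G$. Then
$$
\iota(q)(g)=\sigma(g)+\sum_{B\in G/H}\ \frac{1}{|P_B(1)|\,|P_B(g)|}\sum_{u\in P_B(1),\ v\in P_B(g)}u\,\tau(u^{-1}v).
$$

Averaging over projections is taken from \cite{FPS}, and Lemma \ref{close} is a version of \cite[Lemma 2.8]{FPS}. Splicing two geodesics at a common coset is taken from the proof of \cite[Lemma 3.9]{HO}. The simplification comes from two changes.

First, we count cosets at the \emph{corners} of a triangle and not along its sides. A coset that can contribute to the defect is crossed by all geodesics along two of the sides. Among such cosets at a given corner, only the one farthest from that corner can contribute. This one observation (Proposition \ref{three}) replaces the ordering, decomposition, and matching of separating cosets, and it leaves three cosets.

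Second, we truncate the quasi-cocycle and sum over \emph{all} cosets. The contribution of each coset to the defect is then an average of values of the coboundary of $\tau$. Its estimate needs no geometry and no cases, and the extension agrees with $q$ exactly.

Section \ref{prel} recalls the definitions. Sections \ref{proj} and \ref{ext} contain the whole proof, which relies on no result from the literature. In Section \ref{app} we observe that the same argument works in higher degrees.

\section{Preliminaries}\label{prel}

\paragraph{Notation and conventions.}
Cosets are left cosets. Paths in graphs are combinatorial, may be trivial, and may traverse edges in either direction. A path $p$ starts at $p_-$, ends at $p_+$, and has length $\ell(p)$.

A connected graph is \emph{hyperbolic} if its geodesic triangles are uniformly slim. Dividing a quadrilateral along a diagonal, we then get an integer $\delta\ge0$ with the following property: every vertex on a side of a geodesic quadrilateral is within distance $\delta$ of a vertex on one of the other three sides.

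\paragraph{Hyperbolically embedded subgroups.}
Let $\Hl$ be subgroups of $G$, and let $X\subseteq G$ generate $G$ together with them. Let $\Gamma$ be the Cayley graph of $G$ over the alphabet
$$
X\sqcup\bigsqcup_{\lambda\in\Lambda}(H_\lambda\setminus\{1\}),
$$
and let $\dd$ be its metric. Different letters give different edges even if they represent the same element.

For a coset $B$ of $H_\lambda$, a \emph{$B$-edge} is an edge with endpoints in $B$ whose label is a letter from $H_\lambda\setminus\{1\}$. Any two distinct points of $B$ are joined by a $B$-edge. For $u,v\in B$, let $\dl(u,v)\in[0,\infty]$ be the least length of a path from $u$ to $v$ without $B$-edges. This function is symmetric and satisfies the triangle inequality, and $\dl(xu,xv)=\dl(u,v)$ for all $x\in G$.

\begin{defn}[\cite{DGO}]
The collection $\Hl$ is \emph{hyperbolically embedded} in $G$ if $X$ can be chosen so that $\Gamma$ is hyperbolic and the set $\{h\in H_\lambda\mid\dl(1,h)\le R\}$ is finite for every $\lambda\in\Lambda$ and $R\ge0$.
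\end{defn}

From now on we fix such a collection, together with $X$, $\Gamma$, and $\delta$.

\section{Projections to cosets}\label{proj}

In this section we fix $\lambda\in\Lambda$ and write $H=H_\lambda$ and $\hd=\dl$. All cosets are cosets of $H$.

\begin{defn}
The \emph{projection} of $g\in G$ to a coset $B$ is the non-empty set
$$
P_B(g)=\{u\in B\mid \dd(g,u)=\dd(g,B)\}.
$$
We say that $B$ \emph{cuts} a pair $(f,g)$ if every geodesic from $f$ to $g$ contains a $B$-edge.
\end{defn}

Cutting is symmetric in $f$ and $g$. An edge is a $B$-edge for at most one $B$, so only finitely many cosets cut a given pair.

\begin{lem}\label{splice}
Suppose that some geodesic from $f$ to $g$ traverses a $B$-edge $e$.
\begin{enumerate}
\item[(a)] We have $e_-\in P_B(f)$ and $e_+\in P_B(g)$.
\item[(b)] Let $u\in P_B(f)$ and $v\in P_B(g)$. Then every geodesic from $f$ to $u$ extends to a geodesic from $f$ to $g$ whose next edge is a $B$-edge from $u$ to $v$.
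\end{enumerate}
\end{lem}

\begin{proof}
For $u\in P_B(f)$ and $v\in P_B(g)$ we have
$$
\dd(f,g)\le\dd(f,u)+\dd(u,v)+\dd(v,g)\le\dd(f,e_-)+1+\dd(e_+,g)=\dd(f,g),
$$
where the second inequality holds term by term. So equality holds throughout, which gives both claims.
\end{proof}

The next lemma is the only place where hyperbolicity is used.

\begin{lem}\label{close}
There is a constant $\theta\ge0$, independent of $\lambda$, with the following property. If a coset $B$ does not cut $(f,g)$, then $\hd(u,v)\le\theta$ for all $u\in P_B(f)$ and $v\in P_B(g)$.
\end{lem}

\begin{proof}
We show that $\theta=8\delta+5$ works. Call a path \emph{admissible} if it has no $B$-edges. Choose an admissible geodesic $p$ from $f$ to $g$, a geodesic $s$ from $u$ to $f$, and a geodesic $t$ from $v$ to $g$. Every vertex $z$ of $s$ satisfies $\dd(z,B)=\dd(z,u)$, and every vertex $z$ of $t$ satisfies $\dd(z,B)=\dd(z,v)$. In particular, $s$ and $t$ are admissible. Together with $p$, they form three sides of a geodesic quadrilateral whose fourth side is trivial or a $B$-edge.

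There is an admissible path of length at most $2\delta+1$ from $u$ to a vertex $x$ of $p$ or $t$. Indeed, if $\ell(s)\le\delta$, take $s$ itself. Otherwise follow $s$ for $\delta+1$ steps, and then go to another side of the quadrilateral in at most $\delta$ steps. The second part of this path misses $B$, so it is admissible and ends on $p$ or $t$.

If $x$ lies on $t$, then $\dd(x,v)=\dd(x,B)\le2\delta+1$, and continuing along $t$ gives $\hd(u,v)\le4\delta+2$. So we may assume that $x$ lies on $p$. Symmetrically, we may assume that an admissible path of length at most $2\delta+1$ joins $v$ to a vertex $y$ of $p$. The segment of $p$ between $x$ and $y$ is admissible and has length $\dd(x,y)\le4\delta+3$. Hence $\hd(u,v)\le8\delta+5$.
\end{proof}

Fix any $\theta$ with the property stated in Lemma \ref{close}. No coset cuts $(g,g)$, so $P_B(g)$ has $\hd$-diameter at most $\theta$. Thus \emph{all projections are finite}.

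We come to the key step.

\begin{prop}\label{three}
Let $f,g,h\in G$. With at most three exceptions, every coset $B$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Two of the sets $P_B(f)$, $P_B(g)$, $P_B(h)$ coincide.
\item[(b)] For all $u\in P_B(f)$, $v\in P_B(g)$, $w\in P_B(h)$, the distances $\hd(u,v)$, $\hd(v,w)$, $\hd(w,u)$ are at most $2\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
If a coset cuts at most one of the pairs $(f,g)$, $(g,h)$, $(h,f)$, then it satisfies (b) by Lemma \ref{close} and the triangle inequality. Every other coset cuts both pairs at one of the corners $f,g,h$. So it suffices to show that each corner gives at most one exception to (a).

Among the finitely many cosets that cut both $(f,g)$ and $(f,h)$, let $B$ be one farthest from $f$, and let $A$ be any other. We claim that $P_A(g)=P_A(h)$.

Take $v\in P_A(g)$. By Lemma \ref{splice} (b), some geodesic $p$ from $f$ to $g$ has an $A$-edge $a$ with $a_+=v$. Since $B$ cuts $(f,g)$, the path $p$ also has a $B$-edge $b$. By Lemma \ref{splice} (a),
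$$
\dd(f,a_-)=\dd(f,A)\le\dd(f,B)=\dd(f,b_-),
$$
so $a$ precedes $b$ on $p$. Since $B$ cuts $(f,h)$ and $b_-\in P_B(f)$, Lemma \ref{splice} (b) extends the segment of $p$ from $f$ to $b_-$ to a geodesic from $f$ to $h$. This geodesic traverses $a$, so $v\in P_A(h)$ by Lemma \ref{splice} (a). Exchanging $g$ and $h$ gives the opposite inclusion.
\end{proof}

\section{Extending quasi-cocycles}\label{ext}

Call $h\in H_\lambda$ \emph{short} if $\dl(1,h)\le2\theta$. The short elements of $H_\lambda$ form a finite set closed under inversion. For a quasi-cocycle $q_\lambda$ on $H_\lambda$, put
$$
K_\lambda=\max\{\|q_\lambda(h)\|\mid h\in H_\lambda\text{ is short}\}.
$$
Let $\mathcal F_\lambda=H_\lambda\cap\bigcup_{\mu\ne\lambda}H_\mu$. Every $h\in\mathcal F_\lambda$ satisfies $\dl(1,h)\le1$, so $\mathcal F_\lambda$ is finite.

\begin{thm}\label{main}
Let $\Hl$ be hyperbolically embedded in $G$, let $V$ be a normed $G$-module, and let $U_\lambda$ be an $H_\lambda$-submodule of $V$ for each $\lambda\in\Lambda$. There is a linear map
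$$
\iota\colon\bigoplus_{\lambda\in\Lambda}\QZas(H_\lambda,U_\lambda)\to\QZas(G,V)
$$
with the following properties for every $q=(q_\lambda)_{\lambda\in\Lambda}$.
\begin{enumerate}
\item[(a)] $\iota(q)(h)=q_\lambda(h)$ for all $\lambda\in\Lambda$ and $h\in H_\lambda\setminus\mathcal F_\lambda$. In particular, $\iota(q)-q_\lambda$ is bounded on $H_\lambda$.
\item[(b)] $D(\iota(q))\le\sum_{\lambda\in\Lambda}\big(9K_\lambda+3D(q_\lambda)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\lambda$ and keep the notation of Section \ref{proj}. Let $\sigma\colon G\to V$ equal $q_\lambda$ on the short elements of $H$ and $0$ elsewhere. Let $\tau=q_\lambda-\sigma|_H$. Both maps are anti-symmetric, $\|\sigma(g)\|\le K_\lambda$ for all $g$, and $\tau$ vanishes on short elements.

For $u,v$ in a common coset, put $r(u,v)=u\tau(u^{-1}v)$. Then $r(v,u)=-r(u,v)$, and $r(u,v)=0$ whenever $\hd(u,v)\le2\theta$. For $u,v,w$ in a common coset, setting $a=u^{-1}v$ and $b=v^{-1}w$, we have
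\begin{equation}\label{local}
\|r(u,v)+r(v,w)+r(w,u)\|=\|\tau(a)+a\tau(b)-\tau(ab)\|\le2K_\lambda+D(q_\lambda).
\end{equation}
Indeed, the middle expression is zero unless one of $a$, $b$, $ab$ is not short. In that case, replacing $\tau$ by $q_\lambda$ changes at most two terms, each by at most $K_\lambda$.

For $f,g\in G$, define
$$
r_B(f,g)=\frac{1}{|P_B(f)|\,|P_B(g)|}\sum_{u\in P_B(f),\ v\in P_B(g)}r(u,v),
\qquad
R(f,g)=\sum_{B\in G/H}r_B(f,g).
$$
By Lemma \ref{close}, $r_B(f,g)=0$ unless $B$ cuts $(f,g)$, so the last sum is finite. We have $r_B(g,f)=-r_B(f,g)$ and $r_{xB}(xf,xg)=xr_B(f,g)$ for $x\in G$. Hence $R(g,f)=-R(f,g)$ and $R(xf,xg)=xR(f,g)$. It follows that the map
$$
\widetilde q_\lambda(g)=\sigma(g)+R(1,g)
$$
is anti-symmetric. It depends linearly on $q_\lambda$.

\smallskip\noindent\emph{The defect.}
For $f,g,h\in G$, the vector
$$
r_B(f,g)+r_B(g,h)+r_B(h,f)
$$
is the average of $r(u,v)+r(v,w)+r(w,u)$ over $P_B(f)\times P_B(g)\times P_B(h)$. By (\ref{local}), its norm is at most $2K_\lambda+D(q_\lambda)$. It is zero if $B$ satisfies condition (a) of Proposition \ref{three}, because exchanging the two variables that range over the same set changes the sign of the average. It is also zero under condition (b), because then every term vanishes. Therefore
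$$
\|R(f,g)+R(g,h)+R(h,f)\|\le6K_\lambda+3D(q_\lambda).
$$
Since
$$
\widetilde q_\lambda(f)+f\widetilde q_\lambda(g)-\widetilde q_\lambda(fg)
=\sigma(f)+f\sigma(g)-\sigma(fg)+R(1,f)+R(f,fg)+R(fg,1),
$$
we obtain $D(\widetilde q_\lambda)\le9K_\lambda+3D(q_\lambda)$.

\smallskip\noindent\emph{Values on the subgroups.}
If $h\in H$, then $\dd(1,h)\le1$, and no coset other than $H$ cuts $(1,h)$. As $P_H(1)=\{1\}$ and $P_H(h)=\{h\}$, we get $\widetilde q_\lambda(h)=\sigma(h)+\tau(h)=q_\lambda(h)$. If $h\in H_\mu\setminus H$, then an edge from $1$ to $h$ is a geodesic with endpoints in different cosets of $H$. So no coset of $H$ cuts $(1,h)$, and $\widetilde q_\lambda(h)=0$.

Thus $\iota(q)=\sum_\lambda\widetilde q_\lambda$, which is a finite sum, satisfies (a) and (b).
\end{proof}

For a single subgroup the set $\mathcal F_\lambda$ is empty, and we obtain Theorem \ref{intro}.

\begin{rem}\label{const}
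Theorem \ref{main} includes the estimate of \cite[Theorem 4.2]{HO}, which is
$$
D(\iota(q))\le\sum_\lambda\big(54K'_\lambda+66D(q_\lambda)\big),
\qquad K'_\lambda=\max\{\|q_\lambda(h)\|\mid\dl(1,h)<15C\}.
$$
There $C>0$ is a constant such that the endpoints of every isolated $H_\lambda$-component of a geodesic $n$-gon are at $\dl$-distance at most $Cn$. Let any such $C$ be given. In the quadrilateral from the proof of Lemma \ref{close}, the sides $s$, $p$, $t$ have no $B$-edges. So if $u\ne v$, the fourth side is an isolated component, and $\dl(u,v)\le4C$. We may therefore take $\theta=4C$. Then $2\theta<15C$ and $K_\lambda\le K'_\lambda$.
\end{rem}

\section{An application}\label{app}

\paragraph{Higher degrees.}
For $n\ge1$, an \emph{alternating $n$-quasi-cocycle} on $H\le G$ is an alternating $H$-equivariant map $\varphi\colon H^{n+1}\to V$ with bounded coboundary
$$
\partial\varphi(h_0,\dots,h_{n+1})=\sum_{i=0}^{n+1}(-1)^i\varphi(h_0,\dots,h_{i-1},h_{i+1},\dots,h_{n+1}).
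$$
No further geometry is needed to extend such maps. Summing the extensions below over $\lambda$ gives \cite[Theorem 1]{FPS}.

\begin{cor}
Every alternating $n$-quasi-cocycle $\varphi$ on $H=H_\lambda$ extends to an alternating $n$-quasi-cocycle $\widetilde\varphi$ on $G$. The extension is linear in $\varphi$ and is bounded on $H_\mu^{n+1}$ for $\mu\ne\lambda$.
\end{cor}

\begin{proof}
Extend $\varphi$ equivariantly to all tuples contained in a coset of $H$. Call such a tuple \emph{short} if its $\hd$-diameter is at most $2\theta$. Let $\sigma$ equal $\varphi$ on short tuples and $0$ on the rest of $G^{n+1}$. There are finitely many $G$-orbits of short tuples, so $\sigma$ is bounded. Put $\tau=\varphi-\sigma$ on each coset, and let $\tau_B(g_0,\dots,g_n)$ be the average of $\tau$ over $P_B(g_0)\times\dots\times P_B(g_n)$. By Lemma \ref{close}, this average vanishes unless $B$ cuts some pair $(g_i,g_j)$.

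Hence $\widetilde\varphi=\sigma+\sum_B\tau_B$ is well defined, alternating, equivariant, and linear in $\varphi$. It equals $\varphi$ on $H^{n+1}$, since only $H$ can cut a pair of elements of $H$. It equals $\sigma$ on $H_\mu^{n+1}$ for $\mu\ne\lambda$, since no coset of $H$ cuts a pair of elements of $H_\mu$.

The vector $\partial\tau_B(g_0,\dots,g_{n+1})$ is the average of the bounded alternating map $\partial\tau$ over $P_B(g_0)\times\dots\times P_B(g_{n+1})$. It vanishes if two of the factors coincide or if all tuples in the product are short. Otherwise $B$ is one of the exceptions in Proposition \ref{three} for some triple $g_i,g_j,g_k$ with $i<j<k$. So at most $3\binom{n+2}{3}$ cosets contribute, and $\partial\widetilde\varphi$ is bounded.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DGO}
F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} \textbf{245} (2017), no. 1156; arXiv:1111.7048.

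\bibitem{FPS}
R. Frigerio, M. B. Pozzetti, A. Sisto, Extending higher-dimensional quasi-cocycles, \emph{J. Topol.} \textbf{8} (2015), 1123--1155; arXiv:1311.7633.

\bibitem{HO}
M. Hull, D. Osin, Induced quasicocycles on groups with hyperbolically embedded subgroups, \emph{Algebr. Geom. Topol.} \textbf{13} (2013), 2635--2665; arXiv:1203.5436.

\bibitem{Rol}
P. Rolli, Split quasicocycles, arXiv:1305.0095.

\bibitem{Tao}
B. Tao, An extension theorem for quasimorphisms, arXiv:2511.21306.

\bibitem{Thom}
A. Thom, Low degree bounded cohomology and $L^2$-invariants for negatively curved groups, \emph{Groups Geom. Dyn.} \textbf{3} (2009), 343--358; arXiv:0710.4207.

\end{thebibliography}

\end{document}
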